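\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=red!60!black,citecolor=green!40!black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{Def}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Own}{\mathrm{Own}}
\newcommand{\Back}{\mathrm{Back}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\last}{\mathrm{last}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}
\newenvironment{wrapper}{\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20]}{\end{mdframed}}

\title{Online Dependent Rounding Schemes for Forests and Matroids,\\ with Applications}
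\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of rounding a point $\x$ of a matroid polytope whose coordinates are revealed online. An \emph{online dependent rounding scheme} (ODRS) with \emph{rounding ratio} $\alpha$ must decide on each element $e$ when it arrives, and must output an independent set that contains $e$ with probability at least $\alpha x_e$. Naor, Srinivasan and Wajc (SODA'25) obtained constant ratios for bipartite $b$-matchings, and asked whether a theory like that of online contention resolution exists for other constraints.

We show that matroids, the central example in that theory, admit no constant rounding ratio. This is already so for forests, where the loss follows a square-root law. If $\x$ is revealed in $k$ stages, the optimal ratio is $\Theta(1/\sqrt{k})$. If the edges of an $n$-vertex graph are revealed one at a time, it is $\Omega(1/\sqrt{\log n})$ and $O(\sqrt{\log\log n/\log n})$. For arbitrary matroids of rank $r$ we place the optimal ratio between $1/(1+\ln r)$ and $O(\sqrt{\log\log r/\log r})$.

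As applications, we determine the competitive ratio of partitioning a graph into forests online: for a wide range of arboricities it is $\sqrt{\log n}$, up to a factor $O(\sqrt{\log\log n})$. We also obtain a tight $\Theta(\sqrt{k})$ integrality gap for $k$-stage stochastic forest selection, and nearly tight bounds for contention resolution when the marginals arrive online.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

This paper is about online randomized rounding under a matroid constraint. Elements arrive over time, each with a fraction $x_e$, and all that is promised about the fractions is that they will form a point of the matroid polytope. The rounding algorithm must accept or discard each element on arrival. It must keep the accepted set independent, and it would like to accept $e$ with probability close to $x_e$. In the leading example the elements are the edges of a graph, and the accepted edges must form a forest.

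\begin{Def}
An \emph{online dependent rounding scheme (ODRS)} for a matroid has \emph{rounding ratio} $\alpha$ if, for every point $\x$ of the matroid polytope and every arrival order, both fixed in advance, it outputs an independent set $F$ with
\[
\Pr[e\in F]\ \geq\ \alpha\cdot x_e\qquad\text{for every element } e.
\]
In the \emph{$k$-stage} version, the elements arrive in $k$ batches, and the scheme sees a whole batch before deciding on it.
\end{Def}

Offline, a ratio of one is possible, because the matroid polytope is integral. The online question was formulated by Naor, Srinivasan and Wajc \cite{NSW}. They showed that uniform matroids can be rounded online without loss. For bipartite matchings under one-sided vertex arrivals they achieved a ratio of $0.652$, since improved to $0.68$ \cite{HLRV}, and they ruled out ratios above $2\sqrt2-2$. Fractional matchings with only small entries can even be rounded with ratio $1-o(1)$ \cite{BSVW}. In all of these settings, not knowing the future costs at most a constant factor.

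The paper \cite{NSW} closes by asking whether online rounding has a theory beyond matchings, comparable to that of online contention resolution schemes (OCRSes). The first case to consider is that of matroids, all of which have constant-factor OCRSes \cite{FSZ,LS}.

\paragraph{Our ODRSes.}
We show that matroids behave differently from matchings. No constant ratio is possible, even for forests. On the other hand, the logarithmic loss of the natural greedy scheme is not optimal either. The right answer for forests is its square root.

\begin{wrapper}
\begin{thm}\label{thm:main}
Consider online rounding for graphic matroids.
\begin{enumerate}[label=(\alph*)]
\item With $k$ stages, the optimal rounding ratio is $\Theta(1/\sqrt{k})$.
\item On $n$-vertex graphs whose edges arrive one at a time, there is an ODRS with rounding ratio $\Omega(1/\sqrt{\log n})$, and every ODRS has rounding ratio $O(\sqrt{\log\log n/\log n})$.
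\end{enumerate}
Both schemes run in polynomial time. Both impossibility results hold for transversal matroids as well.
\end{thm}
\end{wrapper}

The impossibility results need very little from the adversary. The graph can be simple, and known in advance together with the arrival order. The fractions can be half-integral. Alternatively they can all be arbitrarily small, which for matchings would make rounding nearly lossless.

For arbitrary matroids, a continuous form of first-fit complements Theorem~\ref{thm:main}.

\begin{thm}\label{thm:general}
Every matroid of rank at most $r$ has an ODRS with rounding ratio $1/(1+\ln r)$. For some matroids of rank at most $r$, every ODRS has rounding ratio $O(\sqrt{\log\log r/\log r})$.
\end{thm}

The optimal ratio for general matroids is therefore inverse polylogarithmic in the rank. We do not determine the exponent, which lies between $1/2$ and $1$.

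\subsection{Extensions and Applications}

We summarize the consequences of Theorem~\ref{thm:main} here. Details are in Sections~\ref{sec:sparse} and~\ref{sec:apps}.

\paragraph{Online forest decomposition.}
The \emph{arboricity} $a$ of a graph is the least number of forests that cover its edges \cite{NW}. In the online problem, each edge must be placed in a forest when it arrives. This is the analogue of online edge coloring with forests in place of matchings. For edge coloring, $(1+o(1))\Delta$ colors suffice online in simple graphs of maximum degree $\Delta=\omega(\log n)$ \cite{BSVW}. We show that no such result holds for forests. For $\log^{3/2} n\le a\le n^{0.99}$, the optimal competitive ratio is $O(\sqrt{\log n})$ and $\Omega(\sqrt{\log n/\log\log n})$, and the lower bound uses simple graphs. The algorithm improves on the $O(\log n)$ guarantee of first-fit.

\paragraph{Multi-stage stochastic optimization.}
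Suppose that weighted edges are offered in $k$ stages, according to a known and arbitrarily correlated distribution, and that we want a heavy forest. The standard relaxation optimizes over fractional policies that cannot see the future. We show that its integrality gap is $\Theta(\sqrt{k})$. For bipartite matchings with one-sided arrivals, the corresponding gap is bounded independently of $k$, by \cite{NSW}.

\paragraph{Contention resolution with online marginals.}
Constant-factor matroid OCRSes are given the whole vector $\x$ at the start. Fu et al.\ \cite{Fu} proved that a scheme that never sees $\x$ cannot achieve a constant factor. We show that seeing each $x_e$ when $e$ arrives is not enough either, and we determine the loss for forests up to a factor $O(\sqrt{\log\log n})$.

\paragraph{Column-sparse matroids.}
Both schemes extend to matroids represented by matrices with at most two nonzero entries per column. The tight $k$-stage bound extends to any constant number of nonzero entries per column, and hence to transversal matroids in which each element has a bounded number of neighbors.

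\subsection{Techniques}

\paragraph{The impossibility result.}
Take a star with $m$ edges, each of value $1/2$. A scheme with ratio $\alpha\gg 1/m$ cannot make these edges mutually exclusive. So for some two leaves it accepts both edges with probability $\Omega(\alpha^2)$. Unavoidable correlation of this kind also drives the upper bound for matchings in \cite{NSW}.

What is new for forests is that the damage can be repeated. In the fractional solution, the center can pay for the two chosen edges, and every other leaf can pay for its own edge. The two chosen leaves have thus spent none of their capacity, yet the scheme has connected them with probability $\Omega(\alpha^2)$. We repeat this along the $k$ axes of a grid. At the end, the set $T$ of surviving vertices has lost $\Omega(\alpha^2k|T|)$ connected components in expectation. It only had $|T|$, so $\alpha=O(1/\sqrt{k})$.

\paragraph{ODRSes for forests.}
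The square in $\alpha^2$ suggests what an algorithm should do: it should arrange that lasting harm to a vertex requires \emph{two} sampled edges. We sample edges at a rate $\lambda$ and divide the life of each vertex into \emph{bands}. In each band a vertex is responsible for edges of total value $O(1/\lambda)$, and the accepted edges form disjoint stars. When a vertex moves to the next band, it is usually the first of its star to do so, and can start afresh. Otherwise it \emph{dies}, and takes no further edges. We order these moves so that a vertex dies with probability $O(\lambda)$ per band. We can then afford $\Theta(1/\lambda)$ bands, and hence a total value of $\Theta(1/\lambda^2)$ per vertex. The value we need to handle is $O(k)$ or $O(\log n)$, which gives the square root.

\subsection{Further related work}

Offline dependent rounding for matroids is well understood, and gives concentration bounds in addition to exact marginals \cite{CVZ}. The closest online result that we know of is due to Buchbinder, Naor, Ravi and Singh \cite{BNRS}. They round a fractional matroid solution online, for an objective made of matroid rank functions, and lose a logarithmic factor. Other online rounding schemes mostly concern assignment constraints; see \cite{HLRV,HPYZ} for recent examples. A superconstant loss is known to be necessary when rounding fractional schedules online to minimize makespan \cite{LLMV}.

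The impossibility result of Fu et al.\ \cite{Fu} also uses graphic and transversal matroids, but has a different cause. It applies to schemes from which $\x$ is hidden, even offline ones. In our setting every value is disclosed before the decision that concerns it, and the scheme controls all of the randomness.

We borrow several standard tools. The elimination of vertices in our hard instance resembles the lower bound for online load balancing \cite{ANR}. Giving each vertex one edge in order to avoid cycles is familiar from the graphic matroid secretary problem \cite{KP}. The levels in Section~\ref{sec:schedules} are the decomposition used for dynamic densest subgraph in \cite{BHNT}. The logarithmic analysis of first-fit is folklore, and we claim no novelty for the positive half of Theorem~\ref{thm:general} beyond adapting it to fractional values.

\section{Preliminaries}\label{sec:prelims}

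\textbf{Problem definition.}
For a set $S$ of elements, let $x(S):=\sum_{e\in S}x_e$; we call this the \emph{mass} of $S$. The polytope of a matroid with rank function $\mathrm{rk}$ is $\{\x\geq 0 : x(S)\le \mathrm{rk}(S)\ \forall S\}$, the convex hull of its independent sets. Elements with $x_e=0$ are discarded. The scheme is told the relevant one of the parameters $n$, $k$ and $r$. Graphs may have parallel edges, and have no loops.

Let $G=(V,E)$ be a graph, or a hypergraph. For $S\subseteq V$, let $E(S)$ be the set of edges contained in $S$. We call $\x\in[0,1]^E$ \emph{sparse} if
\begin{equation}\label{eq:sparse}
x(E(S))\ \le\ |S|\qquad\text{for all } S\subseteq V.
\end{equation}
Every point of the forest polytope is sparse, and our schemes for forests use nothing else about $\x$.

A \emph{pseudoforest} is a set of edges that has at most $|S|$ edges inside every vertex set $S$. Every forest is a pseudoforest. By Hall's theorem, the pseudoforests are the independent sets of the transversal matroid in which each edge may be assigned to either of its endpoints.

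We use sparsity through the following standard fact.

\begin{fact}\label{fact:peel}
Let $\x$ be sparse, and let every edge have at most $d$ vertices. For any $Z\subseteq V$ and $E'\subseteq E(Z)$, we can order $Z$ in polynomial time so that, for every $v\in Z$, the edges of $E'$ whose last vertex is $v$ have mass at most $d$.
\end{fact}
\begin{proof}
Summing over $v\in Z$ the mass of the edges of $E'$ that contain $v$ gives at most $d\cdot x(E(Z))\le d|Z|$. So some $v$ has mass at most $d$. Put it last, delete it and its edges, and recurse.
\end{proof}

For graphs, this says that each vertex is joined to earlier vertices by edges of mass at most $2$.

\section{Rounding Forests Online}\label{sec:forests}

In this section we prove the positive results of Theorem~\ref{thm:main}.

\paragraph{Warm-up: one edge per vertex.}
Suppose that each edge is assigned on arrival to one of its endpoints, its \emph{owner}, and that no vertex owns mass more than $H$. Make each vertex a \emph{leaf} or a \emph{center} by a fair coin, and sample each edge $e$ with probability $x_e/(2H)$. Accept a sampled edge if its owner is a leaf, its other endpoint is a center, and it is the first sampled edge of its owner. The accepted edges form disjoint stars, and $e$ is accepted with probability at least $x_e/(16H)$. Offline, Fact~\ref{fact:peel} gives $H=2$. Online, we can get $H=O(k)$ and $H=O(\log n)$, as we show below.

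\subsection{The improved ODRS: Overview and intuition}

\paragraph{A false start.}
We cannot improve on the warm-up by choosing owners more carefully. Pair up the vertices with edges of value one, discard the endpoints that were not made owners, and repeat with the rest. The edges form a forest, yet the last vertex owns mass $\lfloor\log_2 n\rfloor$. To sample at a rate above $1/\log n$, we must let a vertex accept many of the edges it owns.

\paragraph{Leaving a star behind.}
Suppose that $v$ has accepted an edge and now belongs to a star. If no other vertex of this star ever accepts another edge, then $v$ can represent the whole star and continue as if it were isolated. So we let one vertex of each star continue, namely the first that asks to. Any later vertex of the star dies.

\paragraph{Why few vertices die.}
A vertex $v$ is preceded in its star for one of two reasons. It may have a sampled edge to a vertex that moved on before it. Or its center may have such an edge. We will make vertices move on in an order in which each has mass $O(1)$ towards its predecessors. At sampling rate $\lambda$, the first event then has probability $O(\lambda)$. The second has probability $O(\lambda H\cdot\lambda)$, which is also $O(\lambda)$ when $H=O(1/\lambda)$.

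\subsection{The core of the improved ODRS}

We separate the deterministic bookkeeping from the random choices.

\begin{Def}\label{def:schedule}
A \emph{schedule} is a deterministic online procedure that keeps each vertex in one of the \emph{bands} $1,\dots,B$. All vertices start in band $1$. Between arrivals it may move vertices, one at a time, from a band $j$ to band $j+1$; such a vertex \emph{leaves} band $j$. An arriving edge is assigned to the lower of the current bands of its endpoints, and is given an \emph{owner}, which is an endpoint currently in that band.

Let $E_j$ be the set of edges assigned to band $j$, and let $\Own_j(v)$ be those owned by $v$. Let $\Back_j(v)$ be the set of edges $vw\in E_j$ such that $w$ leaves band $j$ at a time when $v$ has not yet left it. The schedule has \emph{parameters $(B,H,K)$}, where $H,K\ge1$, if for all $v$ and $j$:
\begin{enumerate}[label=(S\arabic*)]
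\item\label{S1} $x(\Own_j(v))\le H$;
\item\label{S2} $x(\Back_j(v))\le K$.
\end{enumerate}
\end{Def}

The schedule depends only on the input, so all of these sets are deterministic. Algorithm~\ref{alg:core} turns any schedule into an ODRS. Its tests refer only to edges that have already arrived. A dead vertex stays dead, and continues to move between bands as the schedule dictates.

\begin{algorithm}[t]
\caption{Core ODRS, for a schedule with parameters $(B,H,K)$}\label{alg:core}
\begin{algorithmic}[1]
\State $\lambda\gets 1/(4H+10BK)$, \ $F\gets\emptyset$, and all vertices are \emph{alive}
\State for each $v$ and $j$, an independent fair coin makes $v$ a \emph{$j$-leaf} or a \emph{$j$-center}
\Statex
\Statex \textbf{When an edge $e=uw$ arrives, with band $j$ and owner $u$:}
\State make $e$ \emph{active} with probability $\lambda x_e$, independently
\If{$e$ is active, and no earlier edge of $\Own_j(u)$ is active}
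  \If{$u$ is a $j$-leaf, $w$ is a $j$-center, and both are alive}
    \State $F\gets F\cup\{e\}$
  \EndIf
\EndIf
\Statex
\Statex \textbf{When a vertex $v$ leaves band $j$:}
\State call a vertex \emph{gone} if it left band $j$ before $v$
\If{an active edge of $E_j$ joins $v$ to a gone vertex}\label{line:D1}
  \State $v$ dies
\EndIf
\If{some active $vc\in\Own_j(v)$ has $c$ not gone, and an active edge of $E_j$ joins $c$ to a gone vertex}\label{line:D2}
  \State $v$ dies
\EndIf
\end{algorithmic}
\end{algorithm}

We first check feasibility, which does not depend on \ref{S1} or \ref{S2}.

\begin{lem}\label{lem:forest}
Algorithm~\ref{alg:core} always outputs a forest.
\end{lem}
\begin{proof}
Let $F_j:=F\cap E_j$ and $F_{<j}:=F_1\cup\dots\cup F_{j-1}$. Let $A_1:=V$, and let $A_{j+1}$ be the set of vertices that leave band $j$ and are alive immediately afterwards. Then $A_{j+1}\subseteq A_j$. When an edge of $F_j$ is accepted, its endpoints are alive and in band at least $j$. So they belong to $A_j$.

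Every edge of $F_j$ joins a $j$-leaf, which owns it, to a $j$-center. A $j$-leaf accepts at most one of the edges it owns in band $j$. Hence $F_j$ is a disjoint union of stars.

We claim that each of these stars contains at most one vertex of $A_{j+1}$. Let $y$ and $z$ be vertices of the same star that both leave band $j$, with $y$ leaving first. We show that $z$ is dead after leaving.
\begin{itemize}
\item Suppose that $yz\in F_j$. This edge arrived while one of its endpoints was in band $j$, and hence before $z$ left. So $z$ dies by Line~\ref{line:D1}.
\item Otherwise $y$ and $z$ are leaves with a common center $c$. The edges $yc$ and $zc$ arrived while their owners were in band $j$, so both arrived before $z$ left. If $c$ left band $j$ before $z$, then $z$ dies by Line~\ref{line:D1}. If not, $z$ dies by Line~\ref{line:D2}.
\end{itemize}

We now prove by induction on $j$ that $F_{<j}$ is a forest, and that each of its components contains at most one vertex of $A_j$. This is trivial for $j=1$. Assume it for $j$. Then $F_j$ is a forest on vertices that lie in distinct components of $F_{<j}$. So $F_{<j}\cup F_j$ is a forest, and two vertices of $A_j$ are connected in it only if they are connected in $F_j$. By the claim, no two vertices of $A_{j+1}$ are connected in it.
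\end{proof}

Next we bound the probability of death.

\begin{lem}\label{lem:death}
Each vertex dies with probability at most $1/8$.
\end{lem}
\begin{proof}
Fix a vertex $v$ and a band $j$. If $v$ dies by Line~\ref{line:D1} on leaving band $j$, then an edge of $\Back_j(v)$ is active. By \ref{S2}, this has probability at most $\lambda K$.

If $v$ dies by Line~\ref{line:D2}, then there are active edges $e=vc\in\Own_j(v)$ and $f=cy\in E_j$, where $y$ left band $j$ before $v$ and $c$ did not. So $f\in\Back_j(c)$. Also $f\ne e$, since $y\neq v$. By independence, \ref{S1} and \ref{S2}, this has probability at most
\[
\sum_{e=vc\in\Own_j(v)}\lambda x_e\cdot\lambda\, x(\Back_j(c))\ \le\ \lambda^2HK.
\]
Our choice of $\lambda$ gives $\lambda H\le 1/4$ and $\lambda BK\le 1/10$. Summing over the bands, $v$ dies with probability at most $\lambda BK(1+\lambda H)\le \frac1{10}\cdot\frac54=\frac18$.
\end{proof}

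\begin{lem}\label{lem:core}
Algorithm~\ref{alg:core} accepts each edge $e$ with probability at least $\lambda x_e/8$.
\end{lem}
\begin{proof}
Let $e=uw$ have band $j$ and owner $u$. Let $\mathcal G$ be the event that, when $e$ arrives, both endpoints are alive and no earlier edge of $\Own_j(u)$ is active. By Lemma~\ref{lem:death} and \ref{S1},
\[
\Pr[\mathcal G]\ \ge\ 1-\tfrac18-\tfrac18-\lambda H\ \ge\ \tfrac12 .
\]
The event $\mathcal G$ depends only on which earlier edges are active. It is therefore independent of the event that $e$ is active, $u$ is a $j$-leaf and $w$ is a $j$-center, which has probability $\lambda x_e/4$. If both events occur, $e$ is accepted.
\end{proof}

\subsection{The improved ODRS}\label{sec:schedules}

By Lemma~\ref{lem:core}, the rounding ratio is $\Omega(1/(H+BK))$. It remains to construct schedules in which $K$ is constant and $B$ and $H$ are balanced.

\begin{lem}\label{lem:stage-schedule}
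For sparse inputs revealed in $k$ stages, there is a polynomial-time schedule with parameters $(h,2h,2)$, where $h=\lceil\sqrt k\rceil$.
\end{lem}
\begin{proof}
All vertices stay in band $j$ during stages $(j-1)h+1,\dots,jh$, so there are at most $h$ bands. In each stage, order the vertices by applying Fact~\ref{fact:peel} to the edges of that stage. Let each edge be owned by its later endpoint. A vertex owns mass at most $2$ per stage, which gives \ref{S1}.

Between bands $j$ and $j+1$, order the vertices by applying Fact~\ref{fact:peel} to all of $E_j$. Let them leave band $j$ in this order. This gives \ref{S2}.
\end{proof}

When edges arrive one at a time there are no common stages, and each vertex has to move at its own pace.

\begin{lem}\label{lem:level-schedule}
For sparse inputs on $n$ vertices, there is a polynomial-time schedule with parameters $(h,5h,7)$, where $h=\big\lceil\sqrt{\lfloor\log_2 n\rfloor+1}\,\big\rceil$.
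\end{lem}
\begin{proof}
Each vertex has a \emph{level} $\ell(v)$, initially $0$. Let $\mu(v)$ be the mass of the edges $vw$ that have arrived and satisfy $\ell(w)\ge\ell(v)$. An arriving edge is owned by its endpoint of lower level, with ties broken by a fixed rule. After the edge has been processed, we perform an \emph{update}: as long as some vertex has $\mu(v)>4$, we increase its level by one. Thus $\mu(v)\le4$ for all $v$ just before each arrival, and at the end.

The band of $v$ is $\lfloor\ell(v)/h\rfloor+1$. So $v$ has left band $j$ exactly when $\ell(v)\ge jh$. We carry out the band changes of an update after its new levels have been computed. For $j=1,2,\dots$ in turn, let $Z_j$ be the set of vertices whose level rose from below $jh$ to at least $jh$. These vertices leave band $j$ in the order obtained by applying Fact~\ref{fact:peel} to the edges inside $Z_j$ that have arrived.

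\smallskip\noindent\emph{The number of bands.}
At any point of the process, let $V_\ell$ be the set of vertices of level at least $\ell$. When a vertex of $V_{\ell+1}$ was raised from level $\ell$, it had mass more than $4$ towards $V_\ell$. By \eqref{eq:sparse},
\[
4|V_{\ell+1}|\ \le\ 2\,x(E(V_\ell))\ \le\ 2|V_\ell|.
\]
Hence no level exceeds $\lfloor\log_2 n\rfloor\le h^2-1$. So the updates terminate, and there are at most $h$ bands.

\smallskip\noindent\emph{Property \ref{S1}.}
Consider the edges that $v$ comes to own while it is at a given level. Levels never decrease, so these edges count towards $\mu(v)$ for as long as $v$ stays at that level. Just before the last of them arrives, the others therefore have mass at most $4$. Their total mass is at most $5$, and a band consists of $h$ levels.

\smallskip\noindent\emph{Property \ref{S2}.}
If $v$ never leaves band $j$, then every edge of $\Back_j(v)$ counts towards the final value of $\mu(v)$. So their mass is at most $4$.

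Now suppose that $v$ leaves band $j$ in the update that follows an edge $f$, and let $vw\in\Back_j(v)$. After this update both $v$ and $w$ have left band $j$, so $vw$ arrived no later than $f$. There are three possibilities.
\begin{itemize}
\item The edge $vw$ is $f$. This contributes mass at most $1$.
\item It arrived before $f$, and $w$ left band $j$ in an earlier update. Such edges count towards $\mu(v)$ just before $f$ arrives, so they have mass at most $4$.
\item The vertex $w$ precedes $v$ in the order on $Z_j$ in this update. By Fact~\ref{fact:peel}, such edges have mass at most $2$.
\end{itemize}
The total is at most $7$.
\end{proof}

Substituting these parameters gives $\lambda=1/(28h)$ and $\lambda=1/(90h)$, respectively. Lemmas~\ref{lem:forest} and~\ref{lem:core} now yield the positive results of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:forest}
There are polynomial-time ODRSes that round any sparse vector to a forest, with rounding ratios
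\[
\frac{1}{224\lceil\sqrt k\rceil}\quad\text{for $k$ stages},\qquad
\frac{1}{720\big\lceil\sqrt{\lfloor\log_2n\rfloor+1}\,\big\rceil}\quad\text{for $n$ vertices}.
\]
\end{thm}

\subsection{Extension to column-sparse matroids}\label{sec:sparse}

Call a matroid \emph{$d$-sparse} if it is given by the columns of a matrix, over any field, with at most $d$ nonzero entries per column. We regard the rows as vertices, and each column as a hyperedge on its support. Columns supported in a set $S$ of rows have rank at most $|S|$, so every point of the matroid polytope is sparse. Graphic matroids are $2$-sparse. A transversal matroid whose elements have at most $d$ neighbors is $d$-sparse, using generic entries.

For $d=2$, add a root vertex, and view a column with one nonzero entry as an edge to the root. This preserves \eqref{eq:sparse}. Every nonempty set of edges of a forest has a vertex of degree one other than the root, so the columns of a forest are linearly independent. Theorem~\ref{thm:forest} therefore applies to all $2$-sparse matroids, with $n$ equal to the number of rows plus one. The $k$-stage bound extends further.

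\begin{thm}\label{thm:dsparse}
For $d\ge2$, every $d$-sparse matroid has a polynomial-time $k$-stage ODRS with rounding ratio $\Omega(1/(d^3\sqrt k))$.
\end{thm}
\begin{proof}
Let $h=\lceil\sqrt k\rceil$ and $\lambda=1/(8d^2h)$. Group the stages into bands of $h$ stages, and let $E_j$ be the set of edges of band $j$. In each stage, order the vertices by Fact~\ref{fact:peel}, and let each edge be owned by its last vertex. So a vertex owns mass at most $dh$ per band.

Each vertex is a $j$-leaf with probability $1/d$, and a $j$-center otherwise. Each edge $e$ is active with probability $\lambda x_e$. All of these choices are independent. We accept an active edge of $E_j$ if its owner is a $j$-leaf, its other vertices are $j$-centers, all of its vertices are alive, and it is the first active edge of its owner in this band.

At the end of band $j$, order the vertices by applying Fact~\ref{fact:peel} to $E_j$. Write $\last(e)$ for the last vertex of $e$ in this order. For every active $e\in E_j$, the vertex $\last(e)$ dies. If $\last(e)=\last(f)$ for another active $f\in E_j$, the owner of $e$ dies too.

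\smallskip\noindent\emph{Independence.}
Suppose that the accepted columns satisfy a nontrivial linear relation. Let $j$ be the first band with a column in the relation, and let $R$ be the set of its columns in the relation. Accepted columns of later bands vanish on all vertices that are dead at the end of band $j$. So it suffices to find such a vertex that lies in exactly one edge of $R$.

If the owner of some $e\in R$ is dead at the end of band $j$, take that owner. It is a $j$-leaf, so it lies in no other accepted edge of $E_j$. Otherwise the vertices $\last(e)$, for $e\in R$, are distinct. The latest of them is dead and lies in only one edge of $R$.

\smallskip\noindent\emph{Rounding ratio.}
As in Lemma~\ref{lem:death}, a vertex dies in a given band with probability at most $\lambda d+\lambda dh\cdot\lambda d\le2\lambda d$. There are at most $h$ bands. So, when $e$ arrives, the probability that one of its vertices is dead is at most $2\lambda d^2h=1/4$. The probability that its owner has an earlier active edge in the band is at most $\lambda dh\le1/4$. Independently, $e$ is active and its vertices have the right roles with probability at least $\lambda x_e\cdot\frac1d(1-\frac1d)^{d-1}\ge\lambda x_e/(3d)$. Hence $e$ is accepted with probability at least $\lambda x_e/(6d)$.
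\end{proof}

\section{Rounding General Matroids Online}\label{sec:general}

We now prove the positive half of Theorem~\ref{thm:general}. The scheme runs first-fit with a continuum of colors and outputs one color at random.

It maintains an independent set $I_\theta$ for each $\theta\ge0$, initially empty. When $e$ arrives with $x_e>0$, let
\[
\theta_e:=\min\{\theta\ge0 : e\notin\spn(I_\theta)\},
\]
and add $e$ to $I_\theta$ for all $\theta\in[\theta_e,\theta_e+x_e)$. The map $\theta\mapsto I_\theta$ is a right-continuous step function that is eventually empty, and $e$ is not a loop. So the minimum exists. Each element adds at most two breakpoints, so the procedure takes polynomial time given an independence oracle.

\begin{lem}\label{lem:firstfit}
All of the sets $I_\theta$ are independent. If the matroid has rank at most $r$, then $I_\theta=\emptyset$ for all $\theta\ge1+\ln r$.
\end{lem}
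\begin{proof}
We show by induction that $\spn(I_\theta)\supseteq\spn(I_{\theta'})$ whenever $\theta\le\theta'$. Assume this before $e$ arrives. Then $e\notin\spn(I_\theta)$ for every $\theta\ge\theta_e$, so adding $e$ preserves independence. Afterwards $e$ is spanned by every $I_\theta$ with $\theta<\theta_e+x_e$, and belongs to no later set. So the spans remain nested.

In particular, $|I_\theta|$ is nonincreasing in $\theta$. For $i\ge1$, let $t_i$ be the length of the interval on which $|I_\theta|=i$. Put $\sigma_i:=\sum_{i'\le i}i'\,t_{i'}$ and $\sigma_0:=0$. Let $\theta_0$ be the least $\theta$ with $|I_\theta|\le i$. All of the sets $I_\theta$ with $\theta\ge\theta_0$ lie in $\spn(I_{\theta_0})$, and each element $e$ is used on an interval of length $x_e$. Therefore
\[
\sigma_i=\int_{\theta_0}^\infty|I_\theta|\,d\theta\ \le\ x(\spn(I_{\theta_0}))\ \le\ i .
\]
Summing by parts, the interval on which $I_\theta$ is nonempty has length
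\[
\sum_{i=1}^r\frac{\sigma_i-\sigma_{i-1}}{i}
=\frac{\sigma_r}{r}+\sum_{i=1}^{r-1}\frac{\sigma_i}{i(i+1)}
\le 1+\sum_{i=1}^{r-1}\frac1{i+1}\le1+\ln r. \qedhere
\]
\end{proof}

The ODRS draws $\theta$ uniformly from $[0,1+\ln r)$ at the start, and outputs $I_\theta$. By Lemma~\ref{lem:firstfit}, it accepts each $e$ with probability exactly $x_e/(1+\ln r)$.

If all fractions equal $1/a$, the procedure is ordinary first-fit, with one color for each interval of length $1/a$. This recovers the following folklore bound.

\begin{cor}\label{cor:firstfit}
First-fit partitions an $n$-vertex graph of arboricity at most $a$ into at most $a(1+\ln n)$ forests.
\end{cor}

\section{Applications}\label{sec:apps}

The negative results in this section use Lemma~\ref{lem:lb}, which is proved in Section~\ref{sec:lb}.

\subsection{Online forest decomposition}

The edges of an $n$-vertex graph of arboricity at most $a$ arrive one at a time, with $n$ and $a$ known. Each edge must be put into a forest on arrival.

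\begin{thm}\label{thm:decomposition}
There is a randomized online algorithm that uses $O(a\sqrt{\log n}+\log^2n)$ forests with probability at least $1-2/n^2$. Conversely, let $a\ge2$ and $N:=n/a\ge16$. Then every randomized online algorithm uses $\Omega\big(a\sqrt{\log N/\log\log N}\big)$ forests in expectation on some simple $n$-vertex graph of arboricity at most $a$.
\end{thm}

Our algorithm follows the approach used for online edge coloring \cite{CPW,NSW}, which removes color classes by repeated rounding. In place of the maximum degree, we track the out-degrees in an orientation. The orientation is used only in the analysis. Let $\lambda\le1/90$ be the sampling rate of the $n$-vertex scheme in Theorem~\ref{thm:forest}, and let $\alpha=\lambda/8$.

\begin{lem}\label{lem:phase}
Suppose that the input graph has an orientation with out-degrees at most $A$, where $A\ge1$ is known. There is an online algorithm that uses $\lceil4A/\alpha\rceil$ forests and, with probability at least $1-n\exp(-A/8)$, leaves at most $A/2$ out-edges of each vertex unassigned.
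\end{lem}
\begin{proof}
The vector with all entries $1/A$ is sparse. Run $\lceil4A/\alpha\rceil$ independent copies of the ODRS on it, each on the whole graph. Assign each edge to the first copy that accepts it, if there is one. Each copy receives a subset of a forest.

Fix a vertex $v$, and reveal the randomness of the copies one at a time. Let $U$ be the set of out-edges of $v$ that no copy revealed so far has accepted. Suppose that $|U|>A/2$, and let $Z$ be the number of edges of $U$ accepted by the next copy. Then $\E[Z]\ge\alpha|U|/A\ge\alpha/2$. Accepted edges are active, and edges are active independently, so $\E\binom Z2\le\binom{|U|}2(\lambda/A)^2\le\lambda^2/2$. Hence
\[
\Pr[Z\ge1]\ \ge\ \E[Z]-\E\tbinom Z2\ \ge\ \frac\alpha2-\frac{\lambda^2}2\ \ge\ \frac\alpha4 .
\]
If $|U|>A/2$ at the end, then this bound applied to every copy, and yet fewer than $A/2$ copies had $Z\ge1$. The probability of this is at most that of a $\mathrm{Bin}(\lceil4A/\alpha\rceil,\alpha/4)$ variable falling below $A/2$. By the Chernoff bound, it is at most $\exp(-A/8)$. A union bound over $v$ completes the proof.
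\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
A graph of arboricity at most $a$ has an orientation with out-degrees at most $a$. Run the algorithm of Lemma~\ref{lem:phase} in phases, with $A=a,a/2,a/4,\dots$, for as long as $A\ge24\ln n$. Each phase receives, online, the edges left unassigned by the earlier phases. Its input is therefore independent of its own randomness. The edges left by the last phase are assigned by first-fit, using new forests. If a level in some phase exceeds $\log_2n$, which can only happen after an earlier phase has failed, that phase stops accepting edges. So the output is always a partition into forests.

The probability that some phase fails is at most $\sum_{i\ge0}n\exp(-3\cdot2^i\ln n)\le2/n^2$. The phases use $O(a/\alpha)=O(a\sqrt{\log n})$ forests in total. If none fails, the remaining edges have out-degrees below $24\ln n$. They split into fewer than $24\ln n$ pseudoforests, each of which splits into two forests. By Corollary~\ref{cor:firstfit}, first-fit uses $O(\log^2n)$ forests on them.

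For the lower bound, take the instances of Section~\ref{sec:lb} with $s=\lfloor a/2\rfloor$ and $k=\Omega(\log N/\log\log N)$, and present only the edges of positive value. These graphs are simple, and have arboricity at most $2s\le a$ by Lemma~\ref{lem:feasible}. Suppose that an algorithm uses at most $C$ forests in expectation on each of them. Number its forests in order of first use, and output the one whose number is drawn uniformly from $\{1,\dots,\lfloor2C\rfloor\}$. By Markov's inequality, each edge is output with probability at least $\frac1{4C}=\frac s{2C}\cdot x_e$. Lemma~\ref{lem:lb} gives $k\cdot\frac s{2C}\le9\sqrt k$, and so $C\ge s\sqrt k/18$.
\end{proof}

\subsection{Multi-stage stochastic optimization}

An instance of \emph{$k$-stage stochastic forest selection} is a finite scenario tree of depth $k$, with a known distribution over its root-to-leaf paths. Each node lists edges with nonnegative weights. A random path is revealed one node at a time, and a policy irrevocably selects some of the edges at each node. The selected edges must form a forest, and the goal is to maximize their expected weight.

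The \emph{standard relaxation} has a variable for each edge at each node. It requires the variables along every root-to-leaf path to lie in the forest polytope.

\begin{thm}
The worst-case ratio between the value of the standard relaxation and the value of the best policy is $\Theta(\sqrt k)$.
\end{thm}
\begin{proof}
Feed an optimal fractional solution, along the realized path, to the $k$-stage scheme of Theorem~\ref{thm:forest}. The path is independent of the scheme's randomness. So this policy earns an $\Omega(1/\sqrt k)$ fraction of the fractional value.

For the converse, use the random instance of Section~\ref{sec:lb} with $s=1$. Offer the edge set $X_j$ in stage $j$, and give each of its edges the weight $1/x(X_j)$. By Lemma~\ref{lem:feasible}, the value $1/2$ on every offered edge is feasible, and it earns $k$. By Lemma~\ref{lem:lb}, every policy earns at most $9\sqrt k$.
\end{proof}

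\subsection{Contention resolution with online marginals}

In contention resolution, each element $e$ is \emph{present} independently with probability $x_e$, and only present elements may be accepted. A scheme is \emph{$c$-selectable} if it accepts each $e$ with probability at least $c\,x_e$. If $\x$ is known at the start, $c=1/2$ is achievable for every matroid \cite{LS}. We say that a scheme has \emph{online marginals} if it learns $x_e$, and whether $e$ is present, only when $e$ arrives.

\begin{cor}
For $n$-vertex graphic matroids, the best selectability of a scheme with online marginals is $\Omega(1/\sqrt{\log n})$ and $O(\sqrt{\log\log n/\log n})$.
\end{cor}
\begin{proof}
Algorithm~\ref{alg:core} is such a scheme if we make each present edge active with probability $\lambda$. Conversely, a $c$-selectable scheme becomes an ODRS with ratio $c$ if we sample the present elements ourselves. Both bounds now follow from Theorem~\ref{thm:main}.
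\end{proof}

\section{Lower Bounds}\label{sec:lb}

In this section we prove the impossibility results in Theorems~\ref{thm:main} and~\ref{thm:general}. We begin with a small example that rules out a ratio of one.

\paragraph{Example.}
A star with three edges arrives, each of value $1/2$. A lossless scheme accepts a number $D$ of them with $\E[D]\ge3/2$. Since $\binom D2\ge D-1$, some two of the edges are accepted together with probability at least $1/6$. Now an edge of value one arrives, joining the leaves of those two edges. The input is still in the forest polytope. But the new edge closes a cycle with probability at least $1/6$.

\paragraph{The instance.}
Fix integers $k\ge2$ and $s\ge1$, and let $m:=\lceil\sqrt k\rceil\ge2$. A \emph{$j$-line} of the grid $[m]^k$ is a set of $m$ points that agree in all coordinates other than $j$. We define a simple bipartite graph. It has a \emph{cloud} of $s$ vertices for every point of the grid, and $s$ vertices called \emph{centers} for every line. Each center of a line is joined to every vertex in the $m$ clouds on that line. The edges at the centers of $j$-lines arrive in stage $j$, in a fixed order. The number of vertices is
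\begin{equation}\label{eq:size}
s\,(m^k+km^{k-1})\ \le\ s\,(k+1)\,m^k .
\end{equation}

Only the fractions are random. Let $P_1,\dots,P_k$ be independent, uniformly random two-element subsets of $[m]$. A $j$-line, and each of its centers, is \emph{open} if its $i$-th coordinate lies in $P_i$ for every $i<j$. Let $X_j$ be the set of edges at the open centers of stage $j$. Put $x_e=1/(2s)$ on $X_1\cup\dots\cup X_k$, and $x_e=0$ on all other edges. The number of open centers in stage $j$, and the mass of that stage, do not depend on the random choices:
\begin{equation}\label{eq:counts}
n_j:=s\,2^{j-1}m^{k-j},\qquad x(X_j)=\frac{n_jm}2 .
\end{equation}
Let $T$ be the union of the clouds of the points in $P_1\times\dots\times P_k$. Then $|T|=s2^k$.

\begin{lem}\label{lem:feasible}
The set $X_1\cup\dots\cup X_k$ can be partitioned into $2s$ forests. In particular, $\x$ lies in the forest polytope.
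\end{lem}
\begin{proof}
Say that the cloud of a point $p$ is \emph{eliminated in stage $j$} if $j$ is the first index with $p_j\notin P_j$. Order the vertices as follows. For $j=1,\dots,k$, list the clouds eliminated in stage $j$, followed by the centers of stage $j$. Put $T$ last.

We count the edges of positive value that go from a vertex to later vertices. A cloud eliminated in stage $j$ lies on no open line of a later stage. So each of its vertices has $s$ such edges, which go to the centers of its $j$-line. An open center of stage $j$ is adjacent to $m-2$ clouds that are eliminated in stage $j$, and to two that come later. So it has $2s$ such edges. Vertices of $T$ have none.

Let each vertex put these edges into distinct classes, out of $2s$ classes. The earliest vertex of a cycle has two cycle edges to later vertices, so no class contains a cycle. The vector $\x$ is the average of the indicator vectors of these $2s$ forests.
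\end{proof}

The next fact measures the overlap that a center cannot avoid. We write $z^+:=\max\{z,0\}$.

\begin{fact}\label{fact:pair}
Let $Y_1,\dots,Y_m$ be nonnegative integers with sum $D$, and let $\{p,q\}$ be a uniformly random two-element subset of $[m]$. Then $\E[(Y_p+Y_q-1)^+]\ge(D-1)/m^2$.
\end{fact}
\begin{proof}
Let $Z_i:=\min\{Y_i,1\}$ and $S:=\sum_iZ_i$. We have $(Y_p+Y_q-1)^+=(Y_p-Z_p)+(Y_q-Z_q)+Z_pZ_q$. Using $S(S-1)\ge0$ and $S(S-1)\ge S-1$, the expectation is
\[
\frac{2(D-S)}m+\frac{S(S-1)}{m(m-1)}\ \ge\ \frac{D-S}{m^2}+\frac{S-1}{m^2}\ =\ \frac{D-1}{m^2}. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:lb}
Consider any randomized algorithm that decides on the edges of each stage before seeing the fractions of the next, and always outputs a pseudoforest $F$. Then
\[
\sum_{j=1}^k\frac{\E\,|F\cap X_j|}{x(X_j)}\ \le\ 9\sqrt k .
\]
\end{lem}
\begin{proof}
We may delete from $F$ all edges of value zero. For an open center $c$, let $D_c$ be its degree in $F$, and let $N_c$ be the number of edges of $F$ between $c$ and $T$. Let $C$ be the set of open centers with $N_c\ge1$. The pseudoforest $F$ has at most $|T|+|C|$ edges inside $T\cup C$. Hence, always,
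\begin{equation}\label{eq:budget}
\sum_{c\text{ open}}(N_c-1)^+\ \le\ |T| .
\end{equation}

Fix a stage $j$. Condition on $P_1,\dots,P_{j-1}$ and on the algorithm's coins. This determines the fractions in stages $1,\dots,j$, and therefore $F\cap X_j$. The sets $P_j,\dots,P_k$ remain independent and uniform.

Let $c$ be an open center of stage $j$. With probability $(2/m)^{k-j}$, the $i$-th coordinate of its line lies in $P_i$ for every $i>j$. This event is independent of $P_j$. When it occurs, the neighbors of $c$ in $T$ are exactly the two clouds on its line that are indexed by $P_j$. Apply Fact~\ref{fact:pair}, with $Y_i$ equal to the number of edges of $F$ from $c$ to the $i$-th cloud on its line. The conditional expectation of $(N_c-1)^+$ is at least $(2/m)^{k-j}(D_c-1)/m^2$.

Write $\rho_j:=\E|F\cap X_j|/x(X_j)$. Sum over the $n_j$ open centers of stage $j$, and remove the conditioning. By \eqref{eq:counts}, this stage contributes at least
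\[
\Big(\frac2m\Big)^{k-j}\cdot\frac{\E|F\cap X_j|-n_j}{m^2}
=\Big(\frac2m\Big)^{k-j}n_j\cdot\frac{\rho_jm/2-1}{m^2}
=\frac{|T|}2\cdot\frac{\rho_jm/2-1}{m^2}
\]
to the expectation of the left side of \eqref{eq:budget}. Summing over $j$ gives $\sum_j(\rho_jm/2-1)\le2m^2$. Therefore
\[
\sum_{j=1}^k\rho_j\ \le\ 4m+\frac{2k}m\ \le\ 6\sqrt k+4\ \le\ 9\sqrt k,
\]
where the last step uses $k\ge2$.
\end{proof}

\begin{proof}[Proof of the impossibility results in Theorems~\ref{thm:main} and~\ref{thm:general}]
Consider either the graphic matroid of the graph above, or the transversal matroid of its pseudoforests. By Lemma~\ref{lem:feasible}, every realization of $\x$ is a valid input for both, and in both the output is a pseudoforest. A $k$-stage ODRS with ratio $\alpha$ has $\E|F\cap X_j|\ge\alpha\,x(X_j)$ for every $j$. So Lemma~\ref{lem:lb} gives $\alpha\le9/\sqrt k$.

An ODRS that decides on edges one at a time is in particular a $k$-stage ODRS. Given $n$ and $s$ with $N=n/s\ge16$, take the largest $k$ for which $(k+1)\lceil\sqrt k\rceil^k\le N$. Then $k\geq 2$ and $k=\Omega(\log N/\log\log N)$. By \eqref{eq:size}, the graph has at most $n$ vertices, and we may add isolated vertices to reach $n$. Taking $s=1$ gives $\alpha=O(\sqrt{\log\log n/\log n})$. Both matroids have rank at most $n$, which gives the bound in terms of the rank.
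\end{proof}

Any $s\le n^{0.99}$ gives the same bound up to a constant factor, with all fractions at most $1/(2s)$.

\section{Summary and Open Questions}

We showed that online dependent rounding for matroids must lose more than a constant factor, unlike both online contention resolution for matroids and online rounding for matchings. For forests we determined the loss: up to a constant factor in terms of the number of stages, and up to a factor $O(\sqrt{\log\log n})$ in terms of the number of vertices. Several questions remain.

\paragraph{General matroids.}
Does every matroid admit a rounding ratio of $\Omega(1/\sqrt{\log r})$, or of $\Omega(1/\sqrt k)$ with $k$ stages? Our schemes reject an element as soon as one of its coordinates is dead. This is affordable only when elements have few coordinates, so dense representations need a new idea.

\paragraph{The remaining factor for forests.}
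Our hard instance keeps only a $2/m$ fraction of the clouds in each stage, which is the source of the $\log\log n$ term. We expect that this term is necessary, and that a matching scheme must make the edges of small stars mutually exclusive.

\paragraph{Small arboricity.}
Theorem~\ref{thm:decomposition} has an additive term of $O(\log^2n)$, so it improves on first-fit only when $a=\omega(\log n)$. For which arboricities does the competitive ratio of online forest decomposition fall to about $\sqrt{\log n}$?

\begin{thebibliography}{99}

\bibitem{ANR}
Y.~Azar, J.~Naor, and R.~Rom.
The competitiveness of on-line assignments.
\emph{Journal of Algorithms}, 18(2):221--237, 1995.

\bibitem{BHNT}
S.~Bhattacharya, M.~Henzinger, D.~Nanongkai, and C.~Tsourakakis.
Space- and time-efficient algorithm for maintaining dense subgraphs on one-pass dynamic streams.
In \emph{STOC}, 2015.

\bibitem{BSVW}
J.~Blikstad, O.~Svensson, R.~Vintan, and D.~Wajc.
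Online edge coloring is (nearly) as easy as offline.
In \emph{STOC}, 2024.

\bibitem{BNRS}
N.~Buchbinder, J.~Naor, R.~Ravi, and M.~Singh.
Approximation algorithms for online weighted rank function maximization under matroid constraints.
In \emph{ICALP}, 2012.

\bibitem{CVZ}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
Dependent randomized rounding via exchange properties of combinatorial structures.
In \emph{FOCS}, 2010.

\bibitem{CPW}
I.~R.~Cohen, B.~Peng, and D.~Wajc.
Tight bounds for online edge coloring.
In \emph{FOCS}, 2019.

\bibitem{FSZ}
M.~Feldman, O.~Svensson, and R.~Zenklusen.
Online contention resolution schemes.
In \emph{SODA}, 2016.

\bibitem{Fu}
H.~Fu, P.~Lu, Z.~G.~Tang, A.~Turkieltaub, H.~Wu, J.~Wu, and Q.~Zhang.
Oblivious online contention resolution schemes.
In \emph{SOSA}, 2022.

\bibitem{HLRV}
D.~G.~Harris, G.~Z.~Li, N.~Raju, and R.~Valieva.
The Dirichlet mechanism for rounding with strong negative correlation, with applications.
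arXiv:2605.25078, 2026.

\bibitem{HPYZ}
Z.~Huang, K.~Patton, P.~Yang, and J.~Zhao.
Online correlated exponential clocks.
arXiv:2611.11133, 2026.

\bibitem{KP}
N.~Korula and M.~P\'al.
Algorithms for secretary problems on graphs and hypergraphs.
In \emph{ICALP}, 2009.

\bibitem{LLMV}
S.~Lattanzi, T.~Lavastida, B.~Moseley, and S.~Vassilvitskii.
Online scheduling via learned weights.
In \emph{SODA}, 2020.

\bibitem{LS}
E.~Lee and S.~Singla.
Optimal online contention resolution schemes via ex-ante prophet inequalities.
In \emph{ESA}, 2018.

\bibitem{NSW}
J.~Naor, A.~Srinivasan, and D.~Wajc.
Online dependent rounding schemes for bipartite matchings, with applications.
In \emph{SODA}, 2025. arXiv:2301.08680.

\bibitem{NW}
C.~St.~J.~A.~Nash-Williams.
Decomposition of finite graphs into forests.
\emph{Journal of the London Mathematical Society}, 39:12, 1964.

\end{thebibliography}

\end{document}
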